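# The Ciucu–Krattenthaler determinant: notched hexagons, free parameters, and an elliptic analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler evaluated a determinant of differences of binomial coefficients that counts lozenge tilings of a hexagon with two adjacent corners cut off. We show that it is the first member of a four-parameter family of determinants with product evaluations. This family counts tilings of such regions with two triangular notches of arbitrary equal size. We then enlarge the family by arbitrarily many continuous parameters. Finally, we prove an elliptic extension of the original evaluation that contains the known $q$-analogue.

## 1. Results

We write $(z)_k=z(z+1)\cdots(z+k-1)$. For an integer $k$, we let $\binom zk$ be the usual polynomial in $z$ if $k\ge0$, and $0$ if $k<0$. For an integer $Y$, put

$$B_i(X,Y)=\binom{X+Y}{Y+i}-\binom{X+Y}{Y-i}.$$

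### What was known

The main theorem of Ciucu and Krattenthaler [1] is

$$\det_{1\le i,j\le n}B_i(x+2j,y-j)=P_n(x,y),\tag{1}$$

where

$$P_n(x,y)=\prod_{j=1}^n\frac{(j-1)!\,(x+y+2j)!\,(x-y+2j+1)_j\,(x+2y+3j+1)_{n-j}}{(x+n+2j)!\,(y+n-j)!}.$$

The closest related results are the following.

- In [2], the same authors derive (1) from a determinant of Krattenthaler [3]. They also prove a companion formula in which lozenges along the two zigzag boundaries have weight $1/2$.
- Krattenthaler [4] proved a $q$-analogue of his determinant. Warnaar [5] found an elliptic extension of a different, related determinant of Andrews and Stanton.
- Ciucu and Fischer [6] proved a four-parameter tiling formula for the complementary situation, in which the two maximal staircases would overlap. Their regions have a central notch with a triangle attached, in place of the top side.
- For hexagons without zigzag boundaries, product formulas describe the effect of attaching triangular lobes to a hole, or of changing their sizes [7, 8, 9, 10]. The shamrocks of [7], the bowtie squeezing of [8] and the regions of [6] suggested the regions below.

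### What is new

To my knowledge, the three theorems below are new. Each of them implies (1), and none of the proofs uses (1).

Let $\ell\ge0$ and $n,y\ge\ell$ be integers, and put

$$w=x-y+3,\qquad T=n+y+2\ell.$$

Consider the following $n+2\ell$ points, in this order:

$$\begin{aligned}
&(y-\ell-1+j,\;y-\ell-j), &&1\le j\le \ell;\\
&(x+1+j,\;y-j), &&1\le j\le 2\ell;\\
&(x+2j,\;y-j), &&\ell+1\le j\le n.
\end{aligned}\tag{2}$$

Let $D_{n,\ell}(x,y)$ be the determinant with rows $1\le i\le n+2\ell$ and one column $B_i(X,Y)$ for each point $(X,Y)$ in (2). Thus $D_{n,0}(x,y)$ is the determinant in (1).

For integers $n,y>\ell$ and $x\ge y-1$, we also define a region $\mathcal R_{n,\ell}(x,y)$ of the triangular lattice. Call the six unit steps E, NE, NW, W, SW, SE. The boundary of the region, read clockwise, is

$$\begin{gathered}
(\mathrm{NE}\;\mathrm E)^{y-\ell-1}\,\mathrm{NE}\;\;
\underbrace{\mathrm{SE}^{\ell}\,\mathrm{NE}^{2\ell}}_{\text{notch}}\;\;
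\mathrm E^{x-y+2}\;\;
\underbrace{\mathrm{SE}^{2\ell}\,\mathrm{NE}^{\ell}}_{\text{notch}}\;\;
\mathrm{SE}\,(\mathrm E\;\mathrm{SE})^{n-\ell-1}\\
\mathrm{SW}^{y+2\ell}\;\;\mathrm W^{x+n-2\ell}\;\;\mathrm{NW}^{n+2\ell}.
\end{gathered}\tag{3}$$

For $\ell=0$ this is the hexagon with cut off corners of [1]. In general, half of an equilateral triangle of side $2\ell$ is removed at each end of the top side, and the base is lowered by $2\ell$ rows.

**Theorem 1.** *Let $\ell\ge0$, $n,y\ge\ell$ and $x\ge y-2$ be integers. Then*

$$D_{n,\ell}(x,y)=Q_{n,\ell}(x,y)\,P_{n-\ell}(x+5\ell,\,y-\ell),\tag{4}$$

*where*

$$\begin{aligned}
Q_{n,\ell}(x,y)={}&\frac{\prod_{j=1}^{\ell}(2n-2j)!\,(2y-2j)!\,(2j-1)!^2}{\prod_{j=1}^{4\ell}(T-j)!\;\prod_{j=0}^{6\ell-1}(w+j-1)!}\\
&\times\prod_{j=0}^{2\ell-1}\frac{(w+2n+2j-1)!\,(w+2y+2j-1)!\,(w+2\ell+2j)!^2}{(w+T+j-1)!}.
\end{aligned}$$

*If $n,y>\ell$ and $x\ge y-1$, then (4) is the number of lozenge tilings of $\mathcal R_{n,\ell}(x,y)$.*

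Both sides of (4) are rational functions of $x$, so (4) holds identically in $x$. As an example,

$$D_{2,1}(1,2)=\det\begin{pmatrix}1&5&4&5\\0&4&6&10\\0&1&4&10\\0&0&1&5\end{pmatrix}=20,$$

while $Q_{2,1}(1,2)=5/2$ and $P_1(6,1)=8$.

Next we add continuous parameters. Let $\Xi=\{\xi_1^{\pm1},\dots,\xi_r^{\pm1}\}$ be a set of $2r$ distinct nonzero complex numbers that is stable under $\xi\mapsto1-\xi$. For instance, $\Xi$ may be the union of any number of generic sextuples

$$\{\xi^{\pm1},\ (1-\xi)^{\pm1},\ (1-1/\xi)^{\pm1}\},$$

each of which contributes one free parameter. Put

$$H_i(\xi)=\text{coefficient of }z^{y-1}\text{ in }\ \frac{(z^{-i}-z^i)(1+z)^{x+y+1}}{(1+\xi z)^{w}},$$

where the expansion is at $z=0$. Let $D^\Xi_{n,\ell}(x,y)$ be the determinant with rows $1\le i\le n+2\ell+2r$ whose columns are $H_i(\xi_1),H_i(\xi_1^{-1}),\dots,H_i(\xi_r),H_i(\xi_r^{-1})$, followed by the columns $B_i(X,Y)$ for the points (2).

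**Theorem 2.** *Let $\ell,n,y,x$ be as in (4). Put $\eta_s=2-\xi_s-\xi_s^{-1}$ and $w_s=w+2s-2$. Then*

$$\begin{aligned}
D^\Xi_{n,\ell}(x,y)={}&D_{n,\ell}(x+2r,y)\prod_{j=0}^{n-1}(w+2j)_{2r}\prod_{j=1}^{\ell}(w+2j-1)_{2r}^2\prod_{1\le s<t\le r}(\eta_s-\eta_t)^2\\
&\times\prod_{s=1}^r\frac{(\xi_s-\xi_s^{-1})\,\eta_s^{\,y+\ell}\,w_s\,(w_s)_{2y}\,\bigl(w_s(w_s+1)\bigr)^{2(r-s)}}{(T+2s-2)!\,(T+2s-1)!}.
\end{aligned}$$

By Theorem 1, the right side is an explicit product.

For the elliptic extension, let $[z]$ denote one of the functions $z$, $\sin(\lambda z)$, or the odd Jacobi theta function $\vartheta_1(\lambda z\,|\,\tau)$. Put $\{z\}=[2z]/(2[z])$. For $k\ge0$, define

$$[z]_k=[z][z+1]\cdots[z+k-1],\qquad [z]_{-k}=1/[z-k]_k,$$

and define $\{z\}_{\pm k}$ in the same way.

**Theorem 3.** *As meromorphic functions of $e$ and $m$,*

$$\begin{aligned}
\det_{0\le i,j<n}\left(\frac{[e+m]_{2i+j}\,\{m\}_{i-j}}{[e+1]_{i+2j}\,[m+1]_{i-j}}\right)
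={}&\prod_{j=0}^{n-1}\frac{[e+m]_{2j}\,\{m\}_{-j}}{[e+1]_{n+2j-1}\,[m+1]_j}\\
&\times\prod_{0\le i<j<n}\frac{[2j-2i]}2\,[e+2m+2i+j]\,[e-m+i+2j].
\end{aligned}$$

For $[z]=z$ this gives (1) after row operations; see Section 4. For $[z]=\sin(\lambda z)$ it is, after reversing the rows and rescaling rows and columns, Krattenthaler's evaluation [4] of the determinant with entries

$$\frac{(q;q)_{x+y+i+j-1}}{(q;q)_{x+2i-j}\,(q;q)_{y+2j-i}}\cdot\frac{q^{-2ij}}{(-q^{x+y+1};q)_{i+j}}.$$

The new case is the theta function. Theorem 3 extends only the case $\ell=r=0$ of Theorems 1 and 2.

## 2. Proof of Theorem 3

We use condensation. Amdeberhan observed that this method evaluates Krattenthaler's rational determinant (see [11]).

By continuity we may assume that $\lambda,e,m$ are generic. On the cosets of $\mathbb Z$ that occur, choose nowhere vanishing functions $\gamma$ and $C$ with

$$\gamma(z+1)=[z]\gamma(z),\qquad C(z+1)=\{z\}C(z).$$

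Put

$$F(e,m)=\frac{\gamma(e+m)\,C(m)}{\gamma(e+1)\,\gamma(m+1)},\qquad \Delta_n(e,m)=\det_{0\le i,j<n}F(e+i+2j,\,m+i-j).$$

After multiplication by $F(e,m)^n$, the theorem says that $\Delta_n=\Pi_n$, where

$$\Pi_n(e,m)=\prod_{j=0}^{n-1}\frac{\gamma(e+m+2j)\,C(m-j)}{\gamma(e+n+2j)\,\gamma(m+j+1)}\prod_{0\le i<j<n}\frac{[2j-2i]}2[e+2m+2i+j][e-m+i+2j].$$

This is clear for $n=0,1$. The Desnanot–Jacobi identity gives

$$\Delta_{n+1}(e,m)\Delta_{n-1}(e+3,m)=\Delta_n(e,m)\Delta_n(e+3,m)-\Delta_n(e+1,m+1)\Delta_n(e+2,m-1).$$

Since $\Pi_{n-1}\ne0$, it suffices to prove the same recurrence for $\Pi$. Put

$$M=[e+m+2n][e+n][2m-2n][m+n].$$

Then

$$\frac{\Pi_n(e+1,m+1)\,\Pi_n(e+2,m-1)}{\Pi_n(e,m)\,\Pi_n(e+3,m)}=\frac{[e+m][e+3n][2m][m-n]}{M},\tag{5}$$

$$\frac{\Pi_{n+1}(e,m)\,\Pi_{n-1}(e+3,m)}{\Pi_n(e,m)\,\Pi_n(e+3,m)}=\frac{[e+2m+n][e-m+2n][m-n][2n]}{M}.\tag{6}$$

Indeed, in (5) the double products cancel, and the single products telescope to

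$$\frac{[e+m]}{[e+m+2n]}\cdot\frac{\{m\}}{\{m-n\}}\cdot\frac{[e+3n]}{[e+n]}\cdot\frac{[m]}{[m+n]}.$$

In (6) the single products give $1/\bigl([e+m+2n]\{m-n\}[e+n][m+n]\bigr)$. In the double product, replacing $e$ by $e+3$ amounts to increasing both $i$ and $j$ by $1$, so only the factor with $(i,j)=(0,n)$ survives.

Write $[p\pm q]=[p+q][p-q]$. All three choices of $[z]$ satisfy the Weierstrass identity

$$[z_1\pm z_2][z_3\pm z_4]-[z_1\pm z_4][z_3\pm z_2]=[z_1\pm z_3][z_2\pm z_4].$$

With

$$z_1=e+\tfrac{m+3n}2,\quad z_2=\tfrac{m+n}2,\quad z_3=\tfrac{3m-n}2,\quad z_4=\tfrac{m-3n}2,$$

it says that the right sides of (5) and (6) add up to $1$. This is the required recurrence. ∎

## 3. The determinants as residue pairings

From now on $w$ is a positive integer. We work with homogeneous rational functions of two variables $a,b$. If $\Phi\Psi$ has degree $-2$, put

$$\langle\Phi,\Psi\rangle=\operatorname{Res}_{z=0}\Phi(1,z)\Psi(1,z).$$

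A function of degree $-1$ has the form $a^{-1}\psi(b/a)$. Its partial derivatives at $(1,z)$ are $-(z\psi)'$ and $\psi'$, and both have residue zero. Hence, if $L$ is a homogeneous differential operator of order $k$ with constant coefficients, then

$$\langle L\Phi,\Psi\rangle=(-1)^k\langle\Phi,L\Psi\rangle.\tag{7}$$

The determinant "with rows $\Phi_i$ and columns $\Psi_j$" will mean $\det\langle\Phi_i,\Psi_j\rangle$.

Put $c=a+b$, $u=b+a/2$ and $v=(a-b)/2$. We use the row functions

$$S_h^w=\frac{c^{w+2h}}{(ab)^{h+1}},\qquad A_h^w=\frac{(a-b)\,c^{w+2h-1}}{(ab)^{h+1}},$$

which have degree $w-2$, and the column functions

$$E_j^w=a^{-w}(u/a)^j,\qquad G_j^w=c^{-w}(v/c)^j,$$

which have degree $-w$. Rows are always ordered by increasing $h$. These columns are ordered by increasing $j$, with $G_j$ before $E_j$.

**Lemma 4.** *$D_{n,\ell}(x,y)$ is the determinant with rows $A_h^w$ for $y\le h\le T-1$, and columns*

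$$E_j^w\quad(j=0,2,\dots,2n-2),\qquad G_j^w,\ E_j^w\quad(j=1,3,\dots,2\ell-1).\tag{8}$$

*Similarly, $D^\Xi_{n,\ell}(x,y)$ is the determinant with rows $A_h^w$ for $y\le h\le T+2r-1$, and columns $(a+\xi_s b)^{-w},(a+\xi_s^{-1}b)^{-w}$ for $1\le s\le r$, followed by (8).*

*Proof.* Let

$$\rho_i=\frac{c^{x+y+1}}{(ab)^y}\left(\Bigl(\frac ab\Bigr)^i-\Bigl(\frac ba\Bigr)^i\right),\qquad \nu_{X,Y}=c^{X+Y-x-y-1}a^{y-1-X}b^{y-1-Y}.$$

Directly from the definitions,

$$\langle\rho_i,\nu_{X,Y}\rangle=B_i(X,Y),\qquad\langle\rho_i,(a+\xi b)^{-w}\rangle=H_i(\xi).$$

The difference $(a/b)^i-(b/a)^i$ is $c(a-b)/(ab)$ times a monic polynomial of degree $i-1$ in $c^2/(ab)$. So unitriangular row operations replace $\rho_i$ by $A^w_{y+i-1}$.

For the second and third groups of points in (2), the functions $\nu_{X,Y}$ are, respectively,

$$a^{-w}\left(\frac ua-\frac12\right)^{j-1}\quad(1\le j\le2\ell),\qquad a^{-w}\left(\frac{u^2}{a^2}-\frac14\right)^{j-1}\quad(\ell<j\le n).$$

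Unitriangular column operations turn them into $E_0^w,E_1^w,\dots,E_{2\ell-1}^w$, followed by $E_{2\ell}^w,E_{2\ell+2}^w,\dots,E_{2n-2}^w$. These are the $E$-columns in (8).

For the first group, put $t=v/c$. The functions $\nu_{X,Y}$ are

$$c^{-w}\left(\tfrac14-t^2\right)^{\ell-j}\left(\tfrac12-t\right)^{2j-1}\qquad(1\le j\le\ell).$$

If $k\le2\ell-2$ is even and $h\ge y\ge\ell$, then

$$A_h^wG_k^w=2^{-k}(a-b)^{k+1}c^{2h-1-k}(ab)^{-h-1}$$

is an antisymmetric Laurent polynomial in $a,b$. Its coefficient of $(ab)^{-1}$ vanishes, so $\langle A_h^w,G_k^w\rangle=0$. We may therefore replace each of these polynomials in $t$ by its odd part.

The odd part of $(\frac12-t)^{2j-1}$ is $-t$ times a polynomial in $\frac14-t^2$ of degree $j-1$ with constant term $1$. Subtracting multiples of earlier columns therefore turns column $j$ into $-c^{-w}t(\frac14-t^2)^{\ell-j}$. Subtracting multiples of later columns of this group then turns it into $(-1)^{\ell-j+1}G^w_{2(\ell-j)+1}$.

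These signs multiply to $(-1)^{\ell(\ell+1)/2}$. Reversing the $\ell$ columns contributes $(-1)^{\ell(\ell-1)/2}$. Finally, each $G$-column passes an odd number of $E$-columns to reach its prescribed place, which contributes $(-1)^\ell$. The total sign is $+1$. ∎

Put $\delta=\partial_a-\partial_b$ and $\Box=\partial_a\partial_b$. Differentiation gives

$$\begin{aligned}
\delta S_h^{w+1}&=(h+1)A_{h+1}^w,\\
\delta A_h^{w+1}&=(h+1)S_{h+1}^w-(4h+2)S_h^w,\\
\Box S_h^{w+2}&=(w+2h+1)_2\,S_h^w-(h+1)(w+h+1)S_{h+1}^w,\\
\Box A_h^{w+2}&=(w+2h)_2\,A_h^w-(h+1)(w+h+1)A_{h+1}^w.
\end{aligned}\tag{9}$$

## 4. Proof of the evaluation in Theorem 1

### The case $\ell=0$

Use the rows $A^w_{y+i}$ and the original columns $a^{-w}(bc/a^2)^j$, where $0\le i,j<n$. The $(i,j)$ entry is the coefficient of $z^{y+i-j}$ in $(1-z)(1+z)^{w+2y+2i+j-1}$. It equals

$$(w+3j)\,\frac{(w+2y+2i+j-1)!}{(w+y+i+2j)!\,(y+i-j)!},$$

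with $1/k!=0$ for $k<0$. Theorem 3 with $[z]=z$, $e=w+y$ and $m=y$ gives

$$D_{n,0}(x,y)=\prod_{j=0}^{n-1}\frac{j!\,(w+2y+2j-1)!\,(w+2j)_{j+1}\,(w+3y+3j+1)_{n-1-j}}{(w+y+n+2j-1)!\,(y+j)!}=P_n(x,y).$$

### An operator that shrinks the notches

Now let $\ell\ge1$, and put

$$\mathcal D=\partial_a\partial_b(\partial_a-\partial_b).$$

In the coordinates $(a,u)$ this operator is $\partial_u(\partial_a^2-\frac14\partial_u^2)$. In the coordinates $(c,v)$ it has the same form, $\partial_v(\partial_c^2-\frac14\partial_v^2)$. Consequently

$$\mathcal DE_j^w=j(w+j)(w+j+1)E_{j-1}^{w+3}-\tfrac14j(j-1)(j-2)E_{j-3}^{w+3},\tag{10}$$

and the same formula holds with $G$ in place of $E$. In particular, $\mathcal D$ annihilates $E_0^w$ and $G_0^w$.

On the row functions, (9) gives

$$-\mathcal DS_h^{w+3}=(h+1)(h+2)(w+h+2)A_{h+2}^w+{*}\,A_{h+1}^w,\tag{11}$$

$$-\mathcal DA_h^{w+3}=(h+1)(h+2)(w+h+2)S_{h+2}^w+{*}\,S_{h+1}^w+{*}\,S_h^w,\tag{12}$$

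where the stars are scalars whose values will not matter.

**First step.** In the determinant of Lemma 4, keep the first row $A_y^w$. Replace the row $A^w_{h+2}$ by $-\mathcal DS_h^{w+3}$ for $y-1\le h\le T-3$. By (11) this is a triangular change of rows, and it multiplies the determinant by

$$\alpha_1=\prod_{h=y-1}^{T-3}(h+1)(h+2)(w+h+2)=\frac{(T-2)!\,(T-1)!\,(w+T-1)!}{(y-1)!\,y!\,(w+y)!}.$$

By (7), the entry of a new row in a column $\Psi$ is $\langle S_h^{w+3},\mathcal D\Psi\rangle$. Hence the first column, $E_0^w$, vanishes below its top entry

$$\kappa_1=\langle A_y^w,E_0^w\rangle=\frac{w\,(w+2y-1)!}{y!\,(w+y)!}.$$

Let $D'$ be the determinant with rows $S_h^{w+3}$ for $y-1\le h\le T-3$, and columns

$$G_j^{w+3},\ E_j^{w+3}\quad(j=0,2,\dots,2\ell-2),\qquad E_j^{w+3}\quad(j=1,3,\dots,2n-3).$$

By (10), the minor complementary to $\kappa_1$ arises from $D'$ by a triangular change of columns. It equals $\beta_1D'$, where $\beta_1$ is the product of $j(w+j)(w+j+1)$ over the columns in (8) with $j>0$:

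$$\beta_1=(2n-2)!!\,\frac{(w+2n-1)!}{(w+1)!}\left((2\ell-1)!!\,\frac{(w+2\ell)!}{w!}\right)^2.$$

Here $0!!=(-1)!!=1$. We have shown that

$$\alpha_1D_{n,\ell}(x,y)=\kappa_1\beta_1D'.\tag{13}$$

**Second step.** In $D'$, keep the first two rows. Replace the row $S_{h+2}^{w+3}$ by $-\mathcal DA_h^{w+6}$ for $y-1\le h\le T-5$. By (12) this multiplies $D'$ by

$$\alpha_2=\frac{(T-4)!\,(T-3)!\,(w+T)!}{(y-1)!\,y!\,(w+y+3)!}.$$

By (7), the first two columns, $G_0^{w+3}$ and $E_0^{w+3}$, now vanish below the second row. The upper left $2\times2$ minor is

$$\kappa_2=\det\begin{pmatrix}\binom{2y-2}{y-1}&\binom{w+2y+1}{y-1}\\[3pt]\binom{2y}{y}&\binom{w+2y+3}{y}\end{pmatrix}=\frac{(w+3)(w+4)\,(2y-2)!\,(w+2y+1)!}{(y-1)!^2\,y!\,(w+y+3)!}.$$

By (10), the complementary minor is

$$\beta_2=(2n-3)!!\,\frac{(w+2n+1)!}{(w+3)!}\left((2\ell-2)!!\,\frac{(w+2\ell+2)!}{(w+4)!}\right)^2$$

times the determinant with rows $A_h^{w+6}$ for $y-1\le h\le T-5$, and columns

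$$E_j^{w+6}\quad(j=0,2,\dots,2n-4),\qquad G_j^{w+6},\ E_j^{w+6}\quad(j=1,3,\dots,2\ell-3).$$

By Lemma 4, the last determinant is $D_{n-1,\ell-1}(x+5,y-1)$. Thus

$$\alpha_2D'=\kappa_2\beta_2\,D_{n-1,\ell-1}(x+5,y-1).\tag{14}$$

**Conclusion.** By (13) and (14), $D_{n,\ell}(x,y)$ equals $D_{n-1,\ell-1}(x+5,y-1)$ times

$$\begin{aligned}
\frac{\kappa_1\kappa_2\beta_1\beta_2}{\alpha_1\alpha_2}={}&\frac{(2n-2)!\,(2y-2)!\,(2\ell-1)!^2}{\prod_{j=1}^4(T-j)!\,\prod_{j=0}^5(w+j-1)!}\\
&\times\prod_{j=0}^1\frac{(w+2n+2j-1)!\,(w+2y+2j-1)!\,(w+2\ell+2j)!^2}{(w+T+j-1)!}.
\end{aligned}$$

The substitution $(n,\ell,x,y)\mapsto(n-1,\ell-1,x+5,y-1)$ sends $w$ to $w+6$ and $T$ to $T-4$. The displayed factor is therefore $Q_{n,\ell}(x,y)/Q_{n-1,\ell-1}(x+5,y-1)$. Formula (4) follows by induction on $\ell$. ∎

## 5. Proof of the tiling statement in Theorem 1

Use oblique coordinates with $\mathrm E=(1,0)$, $\mathrm{NE}=(0,1)$ and $\mathrm{SE}=(1,-1)$, and start the boundary (3) at $(\frac12,-\frac12)$. The midpoints of the lattice edges parallel to SE are then the points of $\mathbb Z^2$. The boundary steps NW have midpoints $(i,-i)$ for $1\le i\le n+2\ell$. The boundary steps SE have as midpoints exactly the points (2), in that order.

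In a tiling, the lozenges with sides parallel to SE form chains. In the standard way, this identifies tilings with families of vertex-disjoint paths inside the region, with steps $(1,0)$ and $(0,1)$, from the points $(i,-i)$ to the points (2).

We claim that every vertex-disjoint family in the half-plane $X>Y$ with these starting points and endpoints, matched in any order, stays inside the region. All the points (2) satisfy

$$X\le x+2n,\qquad Y\le y-1,\qquad X+2Y\le x+2y,\tag{15}$$

so every point of every path does too. A path could leave the region only across a boundary step SE, SW or E. We exclude each possibility.

- The midpoint of a step SE is an endpoint. By disjointness, a path that reaches it ends there.
- Crossing a step SW violates the first inequality in (15).
- Crossing a step E of the left zigzag leads to a point with $X=Y$.
- Crossing the top side violates the second inequality in (15).
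- Crossing a step E of the right zigzag leads to a point $(x+2j+1,y-j)$, which violates the third.

This proves the claim. Since the region is a topological disc, the path from $(i,-i)$ must end at the $i$th point of (2).

By the reflection principle, the number of paths from $(i,-i)$ to a point $(X,Y)$ of (2) within the half-plane is $B_i(X,Y)$. The Lindström–Gessel–Viennot lemma [12, 13] states that the determinant of these path counts is the number of vertex-disjoint families, each counted with the sign of its matching. Only the identity matching occurs, so the number of tilings is $D_{n,\ell}(x,y)$. ∎

## 6. Proof of Theorem 2

Put $K_\xi^w=(a+\xi b)^{-w}$ and

$$L_s=(\partial_a-\xi_s\partial_b)(\partial_a-\xi_s^{-1}\partial_b)=\delta^2+\eta_s\Box.$$

For $\xi=\xi_t^{\pm1}$, differentiation gives

$$L_sK_\xi^w=w(w+1)\,\xi\,(\eta_s-\eta_t)\,K_\xi^{w+2}.\tag{16}$$

In particular, $L_s$ annihilates $K^w_\xi$ for $\xi=\xi_s^{\pm1}$. By (9),

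$$L_sA_h^{w+2}=(h+1)(h+2)A_{h+2}^w+{*}\,A_{h+1}^w+\eta_s(w+2h)_2\,A_h^w.\tag{17}$$

**A $2\times2$ minor.** Let $W_{s,h}(w)$ be the determinant with rows $A_h^w,A_{h+1}^w$ and columns $K^w_{\xi_s},K^w_{1/\xi_s}$. Since $\langle A_0^w,K_\xi^w\rangle=1$ and $\langle A_1^w,K_\xi^w\rangle=w(1-\xi)$, we have $W_{s,0}(w)=w(\xi_s-\xi_s^{-1})$.

By (7), (16) and (17), the two sequences $h\mapsto\langle A_h^w,K^w_\xi\rangle$ with $\xi=\xi_s^{\pm1}$ satisfy the same three-term recurrence. It yields

$$(h+1)(h+2)\,W_{s,h+1}(w)=\eta_s(w+2h)_2\,W_{s,h}(w).$$

Therefore

$$W_{s,y}(w)=\frac{(\xi_s-\xi_s^{-1})\,\eta_s^{\,y}\,w\,(w)_{2y}}{y!\,(y+1)!}.\tag{18}$$

**Removing the pairs of columns.** Start from Lemma 4 and perform the following step for $s=1,\dots,r$. Before step $s$, the rows are $A_h^{w_s}$ for $y\le h\le T+2(r-s)+1$. The columns are the pairs $K^{w_s}_{\xi_t},K^{w_s}_{1/\xi_t}$ for $t\ge s$, followed by the images of the columns (8) under $L_1\cdots L_{s-1}$.

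Keep the first two rows, and replace every other row $A_{h+2}^{w_s}$ by $L_sA_h^{w_s+2}$. By (17), this multiplies the determinant by

$$\frac{(T+2r-2s)!\,(T+2r-2s+1)!}{y!\,(y+1)!}.$$

Move $L_s$ to the columns by (7). The matrix is now block triangular, with upper left minor $W_{s,y}(w_s)$. In the complementary minor, (16) lets us extract the factor $w_s^2(w_s+1)^2(\eta_s-\eta_t)^2$ from the pair of columns with index $t>s$. By (18), step $s$ therefore contributes

$$\frac{(\xi_s-\xi_s^{-1})\,\eta_s^{\,y}\,w_s\,(w_s)_{2y}\,\bigl(w_s(w_s+1)\bigr)^{2(r-s)}}{(T+2r-2s)!\,(T+2r-2s+1)!}\prod_{t>s}(\eta_s-\eta_t)^2.\tag{19}$$

**The remaining determinant.** After step $r$, the rows are $A_h^{w+2r}$ for $y\le h\le T-1$. The columns are the images of (8) under $L=L_1\cdots L_r$.

In the coordinates $(a,u)$,

$$L=\prod_{\xi\in\Xi}\left(\partial_a+(\tfrac12-\xi)\partial_u\right).$$

This is even in $\partial_u$, because $\Xi$ is stable under $\xi\mapsto1-\xi$. In the coordinates $(c,v)$,

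$$L=\prod_{s=1}^r\left(\eta_s\partial_c^2+(1-\tfrac14\eta_s)\partial_v^2\right).$$

Hence

$$LE_j^w=(w+j)_{2r}E_j^{w+2r}+\cdots,\qquad LG_j^w=\eta_1\cdots\eta_r\,(w+j)_{2r}G_j^{w+2r}+\cdots,$$

where the omitted terms are multiples of functions of the same type with nonnegative indices $j-2,j-4,\dots$. This is a triangular change of the columns (8), taken at $w+2r$. By Lemma 4, the remaining determinant equals

$$(\eta_1\cdots\eta_r)^\ell\,\prod_{j=0}^{n-1}(w+2j)_{2r}\,\prod_{j=1}^\ell(w+2j-1)_{2r}^2\;D_{n,\ell}(x+2r,y).$$

Multiplying by the factors (19) for $s=1,\dots,r$ proves Theorem 2. ∎
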